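\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Fin}{\mathit{fin}}
\newcommand{\om}{\omega}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}

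\title[Collapses and Intermediate Models]{Collapses and Intermediate Models of Perfect Tree Forcings for Singular Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa=\sup_{n<\om}\kappa_n$ be singular, with $\mu^\om<\kappa$ for all $\mu<\kappa$. Let $\bP$ be Prikry's forcing with perfect subtrees of $\prod_{n<\om}\kappa_n$, and let $\bB$ be its completion. By work of Dobrinen, Hathaway and Prikry and of Levine and Mildenberger, $\bP$ collapses $\kappa^\om$ to $\mathfrak{h}$ and is minimal for $\om$-sequences. We strengthen both results. The forcing always collapses $\kappa^\om$ to $\om_1$, and $\Col(\om_1,\nu)$ completely embeds into $\bB$ exactly when $\nu<\kappa$. In particular, the $(\om_1,2)$-d.l.\ and the $(\om_1,\kappa,{<}\kappa)$-d.l.\ fail. Every proper intermediate model is a $\nu$-c.c.\ extension of the ground model for some $\nu<\kappa$. A complete Boolean algebra of density less than $\kappa$ completely embeds into $\bB$ if and only if it is $\sigma$-strategically closed. We also answer Solovay's question on first failures of distributivity for sequences of uncountable length, both when there is a proper class of Woodin cardinals and when there is no inner model with a measurable cardinal.
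\end{abstract}

\maketitle

\section{Introduction}

The distributive laws of a complete Boolean algebra record which new functions it adds. Solovay asked which cardinals $\kappa$ can be the first place where $(\om,\cdot)$-distributivity fails: when can forcing add an $\om$-sequence in $\kappa$ without adding one in a smaller cardinal? For infinite $\kappa$, it is necessary that $\mu^\om<\kappa$ for all $\mu<\kappa$, and that $\kappa$ be regular or of countable cofinality. These conditions also suffice. The regular case is due to Namba \cite{Namba} and Bukovsk\'y \cite{Bukovsky}. The singular case is due to Prikry, who used a forcing $\bP$ consisting of perfect subtrees of $\prod_{n<\om}\kappa_n$, where the $\kappa_n$ increase to $\kappa$.

Prikry's proof first appeared in a paper of Dobrinen, Hathaway and Prikry \cite{DHP}, which goes on to study $\bP$ and its completion $\bB$. It is shown there that $\mathcal{P}(\om)/\Fin$ completely embeds into $\bB$, that $\kappa^\om$ is collapsed to the distributivity number $\mathfrak{h}$, and that the $(\mathfrak{h},2)$- and $(\mathfrak{d},\infty,{<}\kappa)$-distributive laws fail. When $\kappa$ is a limit of measurable cardinals, it is also shown that every new $\om$-sequence of ordinals generates the whole extension. Bukovsk\'y and Copl\'akov\'a-Hartov\'a \cite{BC} had earlier proved collapse and minimality theorems for related tree forcings.

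Levine and Mildenberger \cite{LM} removed the measurable cardinals from the minimality theorem. They also took up the question which closes \cite{DHP}, namely Solovay's question with $\om$ replaced by an uncountable regular $\lambda$. They showed that for singular cardinals of cofinality $\lambda$, the natural tree forcings do not answer it. Further minimality theorems were obtained by Levine \cite{Levine} for Namba forcing and by Gitik and Golshani \cite{GG} for forcings of Prikry type.

The closest precedent for our collapse theorem concerns a different algebra. Confirming a conjecture of Balcar and Simon, Kojman and Shelah \cite{KS} proved that forcing with $\mathcal{P}(\kappa)/[\kappa]^{<\kappa}$ collapses $\kappa^\om$ to $\om_1$. They used countable closure and pcf theory to embed $\Col(\om_1,\kappa^\om)$ into its completion. That route is not available for $\bP$, which adds $\om$-sequences and, as we shall see, adds no generic for $\Col(\om_1,\kappa)$.

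We use the forcing form of the distributive laws. An algebra satisfies the \emph{$(\lambda,\mu,{<}\delta)$-d.l.}\ if for each $f:\lambda\to\mu$ in a generic extension there is $H:\lambda\to[\mu]^{<\delta}$ in the ground model $V$ such that $f(\alpha)\in H(\alpha)$ for all $\alpha$. The case $\delta=2$, which says that $f\in V$, is the \emph{$(\lambda,\mu)$-d.l.}

Assuming only that $\mu^\om<\kappa$ for all $\mu<\kappa$, we prove the following. The algebra $\bB$ contains a complete copy of $\Col(\om_1,\nu)$ for each $\nu<\kappa$ (Theorem \ref{thm.embed}). Hence $\bP$ collapses $\kappa^\om$ to $\om_1$, whatever the value of $\mathfrak{h}$ (Theorem \ref{thm.collapse}). This is best possible, as $\om_1$ is preserved. Both $\mathfrak{h}$ and $\mathfrak{d}$ can therefore be lowered to $\om_1$ in the failures of distributivity above, and $\infty$ can be lowered to $\kappa$, which answers a question from the introduction of \cite{DHP} (Theorem \ref{thm.dl}). When $2^\kappa=\kappa^\om$, we determine all three-parameter distributive laws of $\bB$.

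Minimality for $\om$-sequences turns out to be a special case of a dichotomy for arbitrary intermediate models: each is either the whole extension or a $\nu$-c.c.\ extension of $V$ for some $\nu<\kappa$ (Theorem \ref{thm.dichotomy}). The proper intermediate models are then exactly those which preserve $\kappa$, and exactly those which have no new $\om$-sequence. The complete subalgebras of $\bB$ of density less than $\kappa$ are, up to isomorphism, exactly the $\sigma$-strategically closed algebras of such density (Theorem \ref{thm.small}). There can also be proper intermediate models which are not generated by such small algebras, and we do not classify those. The last section treats Solovay's question for uncountable $\lambda$ and lists open problems.

\section{Definitions and Basic Lemmas}

\subsection{Basic Definitions}

\begin{convention}
Until Section \ref{sec.last}, $\lgl\kappa_n:n<\om\rgl$ is a strictly increasing sequence of regular uncountable cardinals with limit $\kappa$. Cardinalities and cofinalities are computed in $V$ unless another model is named. We write $\Theta$ for the set of regular uncountable cardinals below $\kappa$.
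\end{convention}

\begin{assumption}\label{assumption}
$\mu^\om<\kappa$ for every $\mu<\kappa$.
\end{assumption}

For a sequence $\vec\sigma=\lgl\sigma_n:n<\om\rgl$ of infinite regular cardinals, let $I(\vec\sigma)$ be the tree of finite sequences $u$ with $u(n)<\sigma_n$ for all $n<|u|$. Subtrees are non-empty and closed under initial segments. The set of infinite branches of a tree $T$ is $[T]$, and it carries the usual product topology. We write $T|t$ for the set of nodes of $T$ comparable with $t$.

\begin{definition}
Let $N=I(\lgl\kappa_n:n<\om\rgl)$. A subtree $T\subseteq N$ is \emph{perfect} if for every $\mu<\kappa$, each node of $T$ has an extension with at least $\mu$ immediate successors in $T$. The forcing $\bP$ consists of the perfect trees under inclusion. We regard it as a dense subset of its completion $\bB$.
\end{definition}

Note that $|\bP|\le2^\kappa$. The letter $G$ denotes a generic filter on $\bP$, and also the ultrafilter it generates on $\bB$. The generic branch is $g=\bigcup\bigcap G$, and $g\notin V$ by density. A condition $S$ which forces $g\in[T]$ must be contained in $T$, since $S|t$ forces $t\subseteq g$ for each $t\in S$. Thus $T\in G$ if and only if $g\in[T]$, and $V[G]=V[g]$.

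\begin{fact}[Prikry; {\cite[Theorem 3.5]{DHP}}, see also \cite{LM}]\label{fact.prikry}
If $R\in V$ and $|R|<\kappa$, then every function from $\om$ to $R$ in $V[G]$ belongs to $V$.
\end{fact}

So $\bP$ adds no reals, and each member of $\Theta$ has uncountable cofinality in $V[G]$.

For $\nu\ge2$, $\Col(\om_1,\nu)$ is the set of functions from countable ordinals into $\nu$, ordered by extension. Let $\bL_\nu$ be its completion. We need two standard consequences of the uniqueness theorem for collapsing algebras; see \cite{BS} or \cite[Section 14]{Cummings}.

\begin{fact}\label{fact.col}
Let $\nu=\nu^\om$ be infinite. The completion of any $\sigma$-closed forcing of size at most $\nu$ completely embeds into $\bL_\nu$. Also, $\bL_\nu\res c\cong\bL_\nu$ for every non-zero $c\in\bL_\nu$.
\end{fact}

\subsection{Fusion and Closed Sets}

\begin{definition}
Let $T\in\bP$ and $\sigma\in\Theta$. A \emph{$\sigma$-fan below $T$} is a family $\lgl T_j:j<\sigma\rgl$ of conditions for which there are a node $t$ and distinct immediate successors $s_j$ of $t$ in $T$ with $T_j\le T|s_j$.
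\end{definition}

Every condition has a $\sigma$-fan below it. A fan remains a fan if we strengthen its members, or keep only $\sigma$ many of them.

\begin{definition}
A subtree $J\subseteq I(\vec\sigma)$ is \emph{full} if each $u\in J$ has $\sigma_{|u|}$ immediate successors in $J$. Suppose that $J$ is full and that $\vec\sigma$ is an increasing sequence from $\Theta$ with limit $\kappa$. A family of conditions $\lgl T_u:u\in J\rgl$ is a \emph{fusion scheme} if for each $u\in J$, the conditions $T_{u\cat j}$ with $u\cat j\in J$ form a $\sigma_{|u|}$-fan below $T_u$.
\end{definition}

\begin{lemma}[Fusion]\label{lem.fusion}
For each fusion scheme $\lgl T_u:u\in J\rgl$ there is a condition $T_J\le T_\emptyset$ which forces that some $z\in[J]$ satisfies $T_{z\res n}\in G$ for all $n$. Moreover $V[z]=V[G]$, so $z\notin V$.
\end{lemma}

\begin{proof}
Let $t_u$ and its successors $s_{u,j}$ witness the fan at $u$. The node $t_{u\cat j}$ splits in $T_u|s_{u,j}$, so it extends $s_{u,j}$. Hence $u\mapsto t_u$ preserves proper extension and incomparability. Let $T_J$ consist of the initial segments of the nodes $t_u$. It is a perfect subtree of $T_\emptyset$, because $t_u$ has $\sigma_{|u|}$ successors in it.

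If $T_J\in G$, then $g=\bigcup_n t_{z\res n}$ for some $z\in[J]$. For $m\ge n$ we have $t_{z\res m}\in T_{z\res n}$. So $g\in[T_{z\res n}]$, that is, $T_{z\res n}\in G$. Finally, $g\in V[z]$.
\end{proof}

The next lemma is a form of the partition argument which is customary for Namba forcing; compare \cite{Namba,RS} and \cite[Section 2.3]{DHP}. The sequence $\vec\sigma$ need not be increasing.

\begin{lemma}\label{lem.closed}
Let $\tau$ be an infinite cardinal, and let each $\sigma_n$ be regular and greater than $\tau$. If $[I(\vec\sigma)]$ is the union of $\tau$ closed sets, then one of them includes $[J]$ for some full subtree $J$.
\end{lemma}

\begin{proof}
For each of the closed sets $Y$, consider the following game. In round $n$, player I plays $\beta_n<\sigma_n$, and II answers with $x(n)\in[\beta_n,\sigma_n)$. Player II wins if $x\in Y$. The game is closed, hence determined.

Suppose that I has a winning strategy in all $\tau$ games. Define $x$ by choosing $x(n)$ above the $\tau$ moves which these strategies prescribe in round $n$. Then $x$ lies in none of the closed sets, a contradiction.

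So II wins the game for some $Y$. Let $J$ be the set of those $u$ all of whose initial segments are winning positions for II. Each $u\in J$ has unboundedly many successors in $J$, and has an extension in $Y$. Thus $J$ is full and $[J]\subseteq Y$.
\end{proof}

\subsection{Bounding}

The following variant of the Sacks-type property from \cite[Theorem 3.9]{DHP} handles all regular cardinals below $\kappa$ at once.

\begin{lemma}[Bounding]\label{lem.bound}
For every countable $A\subseteq\kappa$ in $V[G]$ there is a function $F\in V$ such that $\sup(A\cap\theta)<F(\theta)<\theta$ for all $\theta\in\Theta$.
\end{lemma}

\begin{proof}
Let $T$ force that $\dot A$ is a countable subset of $\kappa$. By Fact \ref{fact.prikry}, each $\dot A\cap\kappa_n$ is forced to be a countable set of $V$. Build a fusion scheme $\lgl T_u:u\in N\rgl$ below $T$ in which $T_u$ decides $\dot A\cap\kappa_{|u|}$, say as $A_u$.

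Given $\theta\in\Theta$, let $n$ be least with $\theta\le\kappa_n$. There are fewer than $\theta$ nodes $u\in N$ of length $n$. So
\[
F(\theta):=\sup\Big(\theta\cap\bigcup_{|u|=n}A_u\Big)+1<\theta .
\]
The condition given by Lemma \ref{lem.fusion} forces that $F$ is as required.
\end{proof}

\section{$\Col(\om_1,\nu)$ and $\om_1$}\label{sec.collapse}

This section proves the collapse theorem in two stages. We first show that arbitrarily large members of $\Theta$ acquire cofinality $\om_1$, and then turn the resulting cofinal sequences into generics for $\Col(\om_1,\nu)$. No bound on $2^\kappa$ is assumed, and the collapse to $\mathfrak{h}$ from \cite{DHP} is not used.

\subsection{Cofinality $\om_1$}

We follow the suprema of an $\om_1$-chain of countable sets below regular cardinals, a device familiar from Shelah's work on covering numbers \cite{Shelah}. If all the suprema were bounded, then fusion would code the generic branch into countably many of them, and a single ground model function would decode it.

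\begin{theorem}\label{thm.cof}
For every $\nu<\kappa$, some $\theta\in\Theta$ above $\nu$ has cofinality $\om_1$ in $V[G]$.
\end{theorem}

\begin{proof}
Suppose not. Then there are $\nu\in[\om_1,\kappa)$ and a condition $T^*$ forcing that every $\theta\in\Theta$ above $\nu$ has cofinality greater than $\om_1$.

In $V$, fix a bijection $e_\beta:\beta\to|\beta|$ for each infinite $\beta<\kappa$. For each limit $\beta<\kappa$, fix a club $C_\beta\subseteq\beta$ of order type $\cf(\beta)$. Call $A\subseteq\kappa$ \emph{adequate} if whenever $\beta\in A$ is infinite and $y\in A\cap\beta$, the following hold:
\begin{itemize}
\item[1)] $|\beta|$ and $e_\beta(y)$ are in $A$;
\item[2)] if $\beta$ is a limit ordinal and $c=\min(C_\beta\setminus(y+1))$, then $\cf(\beta)$, $c$ and $\otp(C_\beta\cap c)$ are in $A$.
\end{itemize}
This is closure under finitely many partial functions.

Work in $V[G]$, where $T^*\in G$. Build a continuous increasing chain $\lgl A_i:i<\om_1\rgl$ of countable adequate sets, and functions $F_i\in V$, such that:
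\begin{itemize}
\item $A_0$ contains $\kappa_n$ and $g(n)$ for all $n$;
\item $F_i$ is given by Lemma \ref{lem.bound} for $A_i$;
\item $\sup(A_i\cap\theta)$ and $F_i(\theta)$ are in $A_{i+1}$ for all $\theta\in A_i\cap\Theta$.
\end{itemize}
Let $A=\bigcup_{i<\om_1}A_i$, which is adequate. For $\theta\in A\cap\Theta$ above $\nu$, put $\gamma(\theta)=\sup(A\cap\theta)$. By the choice of $T^*$ we have $\gamma(\theta)<\theta$. Whenever $\theta\in A_i$,
\begin{equation}\label{eq.between}
\sup(A_i\cap\theta)<F_i(\theta)\le\sup(A_{i+1}\cap\theta)<\gamma(\theta).
\end{equation}
So for large $i$, the ordinals $\sup(A_i\cap\theta)$ form a continuous, strictly increasing sequence of members of $A$ with limit $\gamma(\theta)$. In particular, $\gamma(\theta)$ has cofinality $\om_1$ in $V[G]$. Its cofinality in $V$ is then a member of $\Theta$ which has cofinality $\om_1$ in $V[G]$, and so is at most $\nu$. Since two clubs in $\gamma(\theta)$ meet in a club, we obtain
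\begin{equation}\label{eq.club}
|C_{\gamma(\theta)}|\le\nu,\qquad\text{and}\qquad A\cap C_{\gamma(\theta)}\text{ is cofinal in }\gamma(\theta).
\end{equation}
Return to $V$, and fix names for these objects below $T^*$.

\smallskip
\underline{Claim}: Let $T\le T^*$, and let $\sigma\in\Theta$ be above $\nu$. There are $\theta\in\Theta$ above $\nu$, a $\sigma$-fan $\lgl T_j:j<\sigma\rgl$ below $T$, and ordinals $\gamma_j$, such that for all $j<\sigma$,
\[
\sup_{k<j}\gamma_k<\gamma_j\qquad\text{and}\qquad T_j\forces\text{``}\theta\in\dot A\text{ and }\dot\gamma(\theta)=\gamma_j\text{''}.
\]

Call $\beta<\kappa$ \emph{wide} if there are a $\sigma$-fan $\lgl T_j:j<\sigma\rgl$ below $T$ and distinct ordinals $y_j<\beta$ with $T_j\forces\beta,y_j\in\dot A$. Wide ordinals exist: if a node of $T$ of length $l$ has distinct successors $s_j$ for $j<\sigma$, then $T|s_j$ and $y_j=s_j(l)$ show that $\kappa_l$ is wide. Let $\theta$ be the least wide ordinal, with witnesses $T_j$ and $y_j$. Then $\theta\ge\sigma>\nu$.

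The ordinals $e_\theta(y_j)$ show that $|\theta|$ is wide, so $\theta$ is a cardinal. Suppose that it is singular, and let $c_j=\min(C_\theta\setminus(y_j+1))$. If the $c_j$ take $\sigma$ different values, then the ordinals $\otp(C_\theta\cap c_j)$ show that $\cf(\theta)$ is wide. Otherwise, as $\sigma$ is regular, a single $c<\theta$ equals $c_j$ for $\sigma$ many $j$, and then $c$ is wide. Both cases contradict the choice of $\theta$. Hence $\theta\in\Theta$.

Strengthen each $T_j$ so that it decides $\dot\gamma(\theta)$, say as $\gamma_j<\theta$. By \eqref{eq.club}, we may also have $T_j\forces d_j\in\dot A$ for some $d_j\in C_{\gamma_j}$ above $y_j$. Suppose that $\sigma$ many $j$ have the same value $\gamma_j=\gamma$. Since $|C_\gamma|\le\nu<\sigma$, there are $\sigma$ many of these with the same value $d_j=d$. Then $d$ is wide and $d<\theta$, which is impossible.

So the $\gamma_j$ take $\sigma$ different values. Select and renumber $\sigma$ members of the fan so that the $\gamma_j$ strictly increase, and then keep only those with successor index. This proves the Claim.

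\smallskip
Let $\vec\sigma$ be an increasing sequence from $\Theta$ with limit $\kappa$ and $\sigma_0>\nu$, and let $I=I(\vec\sigma)$. Applying the Claim at every node, we get a fusion scheme $\lgl T_u:u\in I\rgl$ with $T_\emptyset=T^*$, together with cardinals $\theta_u$ and ordinals $\gamma_{u\cat j}$. Let $G$ contain $T_I$, and let $z$ be as in Lemma \ref{lem.fusion}. For every $n$ we have $\theta_{z\res n}\in A$ and
\[
\gamma_n^-:=\sup_{j<z(n)}\gamma_{(z\res n)\cat j}<\gamma_{z\res(n+1)}=\gamma(\theta_{z\res n}).
\]
Choose $i<\om_1$ so large that $\theta_{z\res n}\in A_i$ and $\sup(A_i\cap\theta_{z\res n})\ge\gamma_n^-$ for all $n$. By \eqref{eq.between},
\[
\gamma_n^-<F_i(\theta_{z\res n})<\gamma_{z\res(n+1)}\qquad\text{for all }n.
\]
Thus $z(n)$ is the least $j$ such that $\gamma_{(z\res n)\cat j}>F_i(\theta_{z\res n})$. This recursion uses only $F_i$ and the scheme, both of which are in $V$. So $z\in V$, contradicting Lemma \ref{lem.fusion}.
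\end{proof}

\subsection{Embedding the Collapse}

\begin{theorem}\label{thm.embed}
If $2\le\nu<\kappa$, then $\bL_\nu$ completely embeds into $\bB$.
\end{theorem}

\begin{proof}
By Fact \ref{fact.col} and Assumption \ref{assumption}, we may assume $\nu=\nu^\om$. Then $Q=\Col(\om_1,\nu)$ has size $\nu$.

It suffices to show that $\bP$ forces the existence of a $V$-generic filter on $Q$. Indeed, a name $\dot H$ for such a filter on $\bL_\nu$ gives a complete homomorphism $b\mapsto\|b\in\dot H\|$ from $\bL_\nu$ to $\bB$. Its kernel is principal, so it restricts to a complete embedding of some $\bL_\nu\res c$, and $\bL_\nu\res c\cong\bL_\nu$.

By Theorem \ref{thm.cof}, we may work below a condition $T^*$ which forces, for a fixed $\theta\in\Theta$ above $\nu$, that $\lgl\dot\gamma_i:i<\om_1\rgl$ is continuous, strictly increasing and cofinal in $\theta$. In $V$, fix pairwise disjoint stationary sets
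\[
S_p\subseteq\{\alpha<\theta:\cf(\alpha)=\om\}\qquad(p\in Q).
\]
Let $\ell(\alpha)=p$ for $\alpha\in S_p$, and let $\ell(\alpha)$ be the empty sequence for all other $\alpha<\theta$. In the extension, let $h_i$ be the concatenation of $\lgl\ell(\gamma_k):k<i\rgl$. By Fact \ref{fact.prikry}, the $h_i$ form a chain in $Q$. We show that this chain generates a $V$-generic filter. So fix a dense $D\subseteq Q$ in $V$ and a condition $T\le T^*$.

Let $\vec\sigma$ be an increasing sequence from $\Theta$ with limit $\kappa$ and $\sigma_0>\theta^\om$, and let $I=I(\vec\sigma)$. We define conditions $T_{u,w}$ for $u\in I$ and $w\in{}^{|u|}\theta$, starting from $T_{\emptyset,\emptyset}=T$. Given $T_{u,w}$ and $\beta<\theta$, choose $T'\le T_{u,w}$ and
\[
i=i(u,w\cat\beta)<\om_1,\qquad \xi=\xi(u,w\cat\beta)\in(\beta,\theta),\qquad q=q(u,w\cat\beta)\in Q,
\]
such that $T'$ forces $\dot\gamma_i=\xi$ and $\dot h_i=q$. If $u\neq\emptyset$, we take $i$ larger than the index chosen at the preceding step. Let $\lgl T_{u\cat j,w\cat\beta}:j<\sigma_{|u|}\rgl$ be a fan below $T'$.

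We first make $q(u,w)$ depend only on $|u|$. The branches of the tree $I^*=I(\lgl\theta,\sigma_0,\theta,\sigma_1,\dots\rgl)$ are the interleavings of some $w\in{}^\om\theta$ with some $x\in[I]$. For each $\lgl q_n:n<\om\rgl\in{}^\om Q$, the branches satisfying
\[
q(x\res n,w\res(n+1))=q_n\quad\text{for all }n
\]
form a closed set. These $\nu$ closed sets cover $[I^*]$, so one of them includes all branches of a full subtree, by Lemma \ref{lem.closed}. Identify that subtree with $I^*$ by enumerating each set of successors in increasing order. Fans remain fans, and the requirement $\xi>\beta$ is preserved. We may therefore assume that $q(u,w)=q_{|u|}$ throughout. The $q_n$ form a chain. Let $q^*=\bigcup_nq_n$, and choose $p\in Q$ with $q^*\cat p\in D$.

Next we steer the supremum of the ordinals $\xi$ into $S_p$. Fix $x\in[I]$. There are club many $\alpha<\theta$ such that $\xi(x\res n,v)<\alpha$ for all $n$ and all $v\in{}^{n+1}\alpha$. Take such an $\alpha$ in $S_p$, and take $w\in{}^\om\alpha$ cofinal in $\alpha$. Then $\sup_n\xi(x\res n,w\res(n+1))=\alpha$. This shows that $[I]$ is covered by the closed sets
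\[
Y_{w,c}=\{x\in[I]:(\forall n)\ \xi(x\res n,w\res(n+1))=c(n)\},
\]
where $w,c\in{}^\om\theta$ and $\sup_nc(n)\in S_p$. There are fewer than $\sigma_0$ of these sets. By Lemma \ref{lem.closed}, one of them, say $Y_{w,c}$, includes $[J]$ for a full $J$.

Now $\lgl T_{u,w\res|u|}:u\in J\rgl$ is a fusion scheme. Let $G$ contain $T_J\le T$, and let $z$ be as in Lemma \ref{lem.fusion}. The indices $i(z\res n,w\res(n+1))$ strictly increase to some $\delta<\om_1$. By continuity, $h_\delta=q^*$ and $\gamma_\delta=\sup_nc(n)\in S_p$. Hence $h_{\delta+1}=q^*\cat p\in D$.
\end{proof}

\begin{theorem}\label{thm.collapse}
The forcing $\bP$ collapses $\kappa^\om$ to $\om_1$ and forces the Continuum Hypothesis.
\end{theorem}

\begin{proof}
By Theorem \ref{thm.embed}, every $\nu<\kappa$ has size at most $\aleph_1$ in $V[G]$, and hence so does $\kappa$. The reals of $V[G]$ are those of $V$, and $2^\om<\kappa$ in $V$. So $2^{\aleph_0}=\aleph_1$ in $V[G]$. Therefore, in $V[G]$, the set of all $\om$-sequences in $\kappa$ has size $\aleph_1^{\aleph_0}=\aleph_1$.
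\end{proof}

If $2^\kappa=\kappa^\om$, for instance if $\kappa$ is a strong limit, then $|\bP|\le\kappa^\om$. In that case the collapsed cardinals are exactly those in the interval $(\om_1,\kappa^\om]$.

\section{Failures of Distributive Laws}

In \cite{DHP}, the failures of distributivity for sequences of uncountable length occur at $\mathfrak{h}$ and at $\mathfrak{d}$. The previous section moves them down to $\om_1$.

\begin{theorem}\label{thm.dl}
Let $\delta$ be a cardinal with $2\le\delta\le\kappa^\om$. The $(\om_1,\delta,{<}\delta)$-d.l.\ fails in $\bB$ if $\delta\le\kappa$, if $\cf(\delta)\ne\om_1$, or if $2^\kappa=\kappa^\om$. In particular, the $(\om_1,2)$-d.l.\ and the $(\om_1,\kappa,{<}\kappa)$-d.l.\ fail.
\end{theorem}

\begin{proof}
We find $f:\om_1\to\delta$ in $V[G]$ such that for every $H:\om_1\to[\delta]^{<\delta}$ in $V$, some $f(i)$ is not in $H(i)$. If $\delta<\kappa$, a generic function for $\Col(\om_1,\delta)$ has this property by density.

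Suppose that $\delta\ge\kappa$ and $\cf(\delta)\ne\om_1$; this includes $\delta=\kappa$. In $V[G]$, take a surjection $e:\om_1\to\delta$ and a $V$-generic function $h$ for $\Col(\om_1,\om_1)$, and let $f=e\circ h$. Given $H$, there is $\delta'<\delta$ such that $Z=\{i:|H(i)|\le\delta'\}$ is uncountable. By genericity $h$ maps $Z$ onto $\om_1$, so $f$ maps $Z$ onto $\delta$. But $\bigcup_{i\in Z}H(i)$ has size less than $\delta$ in $V$, so it is a proper subset of $\delta$.

Finally, suppose that $2^\kappa=\kappa^\om$. Then $\delta^{\om_1}\le\kappa^\om$. So in $V[G]$ we can list the ground model functions from $\om_1$ to $\delta$ as $\lgl f_i:i<\om_1\rgl$. Let $f(i)=f_i(i)$. Given $H$, some $f_i$ avoids $H$ at every coordinate, and then $f(i)\notin H(i)$.
\end{proof}

\begin{cor}
Assume $2^\kappa=\kappa^\om$. Let $\lambda$ be infinite and let $2\le\delta\le\mu$. Then $\bB$ satisfies the $(\lambda,\mu,{<}\delta)$-d.l.\ if and only if one of the following holds:
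\begin{itemize}
\item[1)] $\delta>\kappa^\om$;
\item[2)] $\lambda=\om$, and either $\mu<\kappa$ or $\delta\ge\kappa$.
\end{itemize}
\end{cor}

\begin{proof}
For $\delta>\kappa^\om$, the law follows from $|\bP|\le\kappa^\om$. For $\delta\le\kappa^\om$ and $\lambda\ge\om_1$, it fails by Theorem \ref{thm.dl}. The case $\lambda=\om$ is in \cite[Theorem 3.5, Corollary 3.10, Theorem 4.1]{DHP}: the $(\om,\mu)$-d.l.\ holds for $\mu<\kappa$, the $(\om,\mu,{<}\kappa)$-d.l.\ holds for all $\mu$, and the $(\om,\kappa,{<}\delta)$-d.l.\ fails for $\delta<\kappa$.
\end{proof}

\section{Minimality and Intermediate Models}\label{sec.min}

An \emph{intermediate model} is a transitive model $M$ of ZFC with $V\subseteq M\subseteq V[G]$. It is \emph{proper} if $M\ne V[G]$. Each such $M$ equals $V[G\cap\bC]$ for a complete subalgebra $\bC$ of $\bB$ in $V$ \cite[Chapter 15]{Jech}. Given $\bC$, let $\pi(b)$ be the least element of $\bC$ above $b\in\bB$. Every non-zero $c\in\bC$ below $\pi(b)$ is compatible with $b$.

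\subsection{The Dichotomy}

The minimality proofs in \cite{DHP,LM} follow the pattern introduced by Sacks. They attach incompatible pieces of a new sequence to the successors of each splitting node. We attach disjoint elements of $\bC$ instead, and obtain them from the disjoint refinement theorem.

\begin{fact}[Balcar and Vojt\'a\v{s} \cite{BV}; see also \cite{BS}]\label{fact.bv}
Let $\sigma$ be infinite, and let $b_j$, for $j<\sigma$, be non-zero elements of a Boolean algebra. Suppose that for each $j$, every non-zero $c\le b_j$ has an antichain of size $\sigma^+$ below it. Then there are pairwise disjoint non-zero elements $c_j\le b_j$.
\end{fact}

The proof of the next theorem does not use Assumption \ref{assumption}.

\begin{theorem}\label{thm.dichotomy}
Every proper intermediate model is a generic extension of $V$ by a forcing which has the $\nu$-c.c.\ for some $\nu<\kappa$.
\end{theorem}

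\begin{proof}
Let $M=V[G\cap\bC]$. Let $d$ be the supremum of those $c\in\bC$ for which $\bC\res c$ has the $\nu$-c.c.\ for some $\nu<\kappa$. If $d\in G$, then one of these elements $c$ is in $G$, and $M$ is a generic extension by $\bC\res c$. So it suffices to show that $\neg d$ forces $V[G\cap\bC]=V[G]$.

Fix $T\le\neg d$. In $\bC$, every non-zero element below $\neg d$ has antichains of all sizes less than $\kappa$ below it. We build a fusion scheme $\lgl T_u:u\in N\rgl$ with $T_\emptyset=T$. Given $T_u$, take a $\kappa_{|u|}$-fan $\lgl S_j:j<\kappa_{|u|}\rgl$ below it. Each $\pi(S_j)$ is below $\neg d$. So Fact \ref{fact.bv}, applied in $\bC$, gives pairwise disjoint non-zero elements $c_{u\cat j}\le\pi(S_j)$. Choose $T_{u\cat j}\le S_j\wedge c_{u\cat j}$.

Suppose that $G$ contains the condition $T_N\le T$ of Lemma \ref{lem.fusion}, and let $z$ be the associated branch. Then $z(n)$ is the unique $j$ with $c_{(z\res n)\cat j}\in G\cap\bC$. Hence $z\in V[G\cap\bC]$, and $V[z]=V[G]$.
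\end{proof}

\begin{cor}\label{cor.equiv}
For an intermediate model $M$, the following are equivalent:
\begin{itemize}
\item[1)] $M$ is proper;
\item[2)] $M$ is a $\nu$-c.c.\ extension of $V$ for some $\nu<\kappa$;
\item[3)] every $\om$-sequence of ordinals in $M$ belongs to $V$;
\item[4)] $\kappa$ is a cardinal in $M$;
\item[5)] $(\kappa^+)^V$ is a cardinal in $M$.
\end{itemize}
\end{cor}

\begin{proof}
Theorem \ref{thm.dichotomy} says that 1) implies 2). Assume 2). Then 4) and 5) hold. Also, each countable set of ordinals in $M$ is covered by a set in $V$ of size less than $\kappa$, so Fact \ref{fact.prikry} gives 3). Finally, each of 3), 4) and 5) fails for $V[G]$, by the existence of $g$ and Theorem \ref{thm.collapse}. So each of them implies 1).
\end{proof}

The implication from 1) to 3) is the minimality theorem of \cite{DHP,LM}. The equivalence of 1), 4) and 5) shows that $V[G]$ is a minimal collapsing extension, in the sense of \cite{BC}, for both $\kappa$ and $\kappa^+$. It also shows that Theorem \ref{thm.embed} is sharp.

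\begin{cor}
For $\nu\ge2$, the algebra $\bL_\nu$ completely embeds into $\bB$ if and only if $\nu<\kappa$.
\end{cor}

\begin{proof}
For $\nu\ge\kappa$, an extension by $\bL_\nu$ satisfies 3) but not 4).
\end{proof}

\subsection{Subalgebras of Small Density}

Consider the game in which players I and II alternately choose the terms of a sequence $q_0\ge r_0\ge q_1\ge r_1\ge\cdots$ of non-zero elements of a complete Boolean algebra. Player II wins if the sequence has a non-zero lower bound. The algebra is \emph{$\sigma$-strategically closed} if II has a winning strategy. It makes no difference if the moves are restricted to a dense subset.

The connection between this game and collapsing algebras is known; see \cite{Foreman,JS}. We include the proof that 2) implies 3) below in order to keep track of $\nu$.

\begin{theorem}\label{thm.small}
Let $\bC$ be a complete Boolean algebra with a dense subset of size less than $\kappa$. The following are equivalent:
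\begin{itemize}
\item[1)] $\bC$ completely embeds into $\bB$;
\item[2)] $\bC$ is $\sigma$-strategically closed;
\item[3)] $\bC$ completely embeds into $\bL_\nu$ for some $\nu<\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix a dense set $Q$ of non-zero elements with $|Q|<\kappa$, and put $\nu=(|Q|+\aleph_0)^\om<\kappa$. All games are played in $Q$. Theorem \ref{thm.embed} shows that 3) implies 1).

\smallskip
\underline{1) implies 2)}: Regard $\bC$ as a complete subalgebra of $\bB$. Let $\vec\sigma$ be an increasing sequence from $\Theta$ with limit $\kappa$ and $\sigma_0>\nu$, and let $I=I(\vec\sigma)$. For $u\in I$ and certain $w\in{}^{|u|}Q$, we define a condition $T_{u,w}$ and a non-zero $r_{u,w}\le\pi(T_{u,w})$. Start with $T_{\emptyset,\emptyset}=N$ and $r_{\emptyset,\emptyset}=1$.

Suppose that $T_{u,w}$ and $r_{u,w}$ are defined, and that $q\in Q$ is below $r_{u,w}$. Then $q\wedge T_{u,w}\ne0$. Choose a condition below it, and a fan $\lgl T_{u\cat j,w\cat q}:j<\sigma_{|u|}\rgl$ below that condition. Choose $r_{u\cat j,w\cat q}\in Q$ below $\pi(T_{u\cat j,w\cat q})$, and note that $r_{u\cat j,w\cat q}\le q$.

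Each $x\in[I]$ gives a strategy for II: if the moves of I so far form the sequence $w$, answer with $r_{x\res|w|,w}$. We claim that one of these strategies is winning. Suppose not. For a fixed run of the game, the set of those $x$ whose strategy it follows is closed. The closed sets belonging to runs lost by II cover $[I]$, and there are at most $\nu$ runs. By Lemma \ref{lem.closed}, there are a run lost by II and a full $J$ such that the run follows the strategy of every $x\in[J]$.

Let $w=\lgl q_n:n<\om\rgl$ list the moves of I in this run. Then $\lgl T_{u,w\res|u|}:u\in J\rgl$ is a fusion scheme, and $T_J$ forces $q_n\in G$ for all $n$. So $\pi(T_J)$ is a non-zero lower bound for the run, a contradiction.

\smallskip
\underline{2) implies 3)}: Fix a winning strategy for II. A \emph{position} is a finite sequence of complete rounds, possibly empty, which follows the strategy. Let $R$ be the set of pairs $(q,X)$, where $q\in Q$ and $X$ is a non-empty countable set of positions all of whose entries are $\ge q$. Put $(q',X')<(q,X)$ if $q'\le q$, $X\subseteq X'$, and every position in $X$ has a proper extension in $X'$ whose last entry is $\le q$. This relation is transitive, and $|R|\le\nu$.

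The forcing $R$ is $\sigma$-closed. Given $(q_0,X_0)>(q_1,X_1)>\cdots$, choose positions $\rho_n\in X_n$ such that $\rho_{n+1}$ properly extends $\rho_n$ and ends below $q_n$. Their union follows the strategy, so it has a lower bound $q\in Q$. Then $(q,\bigcup_nX_n)$ is below every $(q_n,X_n)$.

The map $(q,X)\mapsto q$ is order preserving and onto $Q$. To see that it is a projection, fix $(q,X)$ and $p_0\le q$ in $Q$, and list $X$ as $\{\rho_n:n<\om\}$. We also build an auxiliary run. Given $p_n$, extend $\rho_n$ by one round in which I plays $p_n$, obtaining $\rho_n'$. Let I play the last entry of $\rho_n'$ in round $n$ of the auxiliary run, and let $p_{n+1}$ be the answer of the strategy. The auxiliary run has a lower bound $q'\in Q$. Then $q'\le p_0$ and
\[
(q',X\cup\{\rho_n':n<\om\})<(q,X).
\]
Thus $\bC$ completely embeds into the completion of $R$, and hence into $\bL_\nu$ by Fact \ref{fact.col}.
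\end{proof}

\subsection{Large Intermediate Models}

One might hope that the $\mathcal{P}(\om)/\Fin$-extension found in \cite{DHP} contains all proper intermediate models, or that the chain condition in Theorem \ref{thm.dichotomy} can be improved to a bound on the size of the forcing. Neither is the case. Let $\Add(\om_1,\kappa)$ be the forcing of countable partial functions from $\kappa$ to $2$.

\begin{proposition}\label{prop.large}
Some new subset of $\om_1$ does not generate $V[G]$, and there is no largest proper intermediate model. If $2^\kappa=\kappa^\om$, then moreover:
\begin{itemize}
\item[1)] no proper intermediate model is maximal;
\item[2)] $V[G]$ contains a $V$-generic filter on $\Add(\om_1,\kappa)$. It generates a proper intermediate model which is not an extension of $V$ by a forcing of size less than $\kappa$.
\end{itemize}
\end{proposition}

\begin{proof}
For each $\nu<\kappa$, a generic for $\Col(\om_1,\nu)$ adds no $\om$-sequences, so it generates a proper intermediate model. The case $\nu=2$ gives the subset of $\om_1$. By Theorem \ref{thm.dichotomy}, no proper intermediate model contains all of these models. Now assume $2^\kappa=\kappa^\om$, so that $(2^\kappa)^V$ has size $\aleph_1$ in $V[G]$.

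1) Let $M=V[G\cap\bC]$ be proper. Below some element of $G$, the algebra $\bC$ has the $\kappa$-c.c., and $\pi``\bP$ is a dense subset of size at most $2^\kappa$. Counting names, we see that $V[G]$ can list in type $\om_1$ the subsets of $\Col(\om_1,2)$ which lie in $M$. This forcing is the same in $V$, $M$ and $V[G]$, and it is $\sigma$-closed. So $V[G]$ contains an $M$-generic filter $H$ on it. Then $M\subsetneq M[H]$, and $M[H]$ is proper because it has no new $\om$-sequences.

2) The forcing $\Add(\om_1,\kappa)$ has the $(2^\om)^+$-c.c., so it has at most $2^\kappa$ maximal antichains in $V$. In $V[G]$, list them as $\lgl D_i:i<\om_1\rgl$. We build an increasing chain of countable partial functions $p_i$ from $\kappa$ to $2$, taking unions at limits. These functions need not belong to $V$.

Given $p_i$, let $Z_i$ be the union of the domains of the members of $D_i$. Then $Z_i\in V$ and $|Z_i|\le2^\om<\kappa$, so $p_i\res Z_i\in V$ by Fact \ref{fact.prikry}. Choose $a\in D_i$ compatible with $p_i\res Z_i$, and let $p_{i+1}=p_i\cup a$. The ground model conditions contained in $\bigcup_ip_i$ form a $V$-generic filter. It adds no $\om$-sequences, so the model it generates is proper.

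If a forcing of size less than $\kappa$ added such a filter, then the completion of $\Add(\om_1,\kappa)$ would have density less than $\kappa$ below some condition. This is impossible, since each non-zero element decides only countably many coordinates.
\end{proof}

\section{Sequences of uncountable length and open problems}\label{sec.last}

We finish with the question which closes \cite{DHP}, and we no longer fix $\kappa$. Let $\lambda$ be regular. Call a cardinal $\mu>2$ a \emph{first failure for $\lambda$} if some complete Boolean algebra satisfies the $(\lambda,\nu)$-d.l.\ for all $\nu<\mu$, but not the $(\lambda,\mu)$-d.l. Consider the condition
\begin{equation}\tag{$*$}
\nu^\lambda<\mu\text{ for all }\nu<\mu,\quad\text{and}\quad\mu\text{ is regular or }\cf(\mu)\le\lambda .
\end{equation}
For $\lambda=\om$, the theorems of Namba, Bukovsk\'y and Prikry show that $(*)$ characterizes the first failures. For uncountable $\lambda$, the answer depends on large cardinals. This is a short application of two well-known tools. The use of the stationary tower to change cofinalities is due to Woodin.

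\begin{fact}[Woodin; see \cite{Larson}]\label{fact.tower}
Let $\delta$ be a Woodin cardinal and let $\rho<\delta$ be regular and uncountable. Forcing with the full stationary tower $\bP_{<\delta}$ below the condition $\{\alpha<\rho:\cf(\alpha)=\om\}$ gives an elementary embedding $j:V\to M$ with critical point $\rho$. Here $M$ is transitive, $M$ is closed under sequences of length less than $\delta$ in the extension, and $\cf^M(\rho)=\om$.
\end{fact}

\begin{fact}[Dodd and Jensen \cite{DJ}]\label{fact.dj}
Suppose that there is no inner model with a measurable cardinal. Then the core model $K$ is unchanged by set forcing. In every set-generic extension, each set $X$ of ordinals is covered by some $Y\in K$ with $|Y|\le|X|+\aleph_1$, these cardinalities being computed in the extension.
\end{fact}

\begin{theorem}
Let $\lambda$ be regular and let $\mu>2$ be a cardinal.
\begin{itemize}
\item[1)] If $\mu$ is a first failure for $\lambda$, then $(*)$ holds.
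\item[2)] If $(*)$ holds and there is a Woodin cardinal above $\mu$, then $\mu$ is a first failure for $\lambda$.
\item[3)] If $\lambda>\om$ and there is no inner model with a measurable cardinal, then $\mu$ is not a first failure for $\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
1) Take an extension which has a new $f:\lambda\to\mu$, but no new function from $\lambda$ into a smaller cardinal. A function from $\lambda$ to $({}^\lambda\nu)^V$ is coded by a function from $\lambda\times\lambda$ to $\nu$. So the $(\lambda,\nu)$-d.l.\ implies the $(\lambda,\nu^\lambda)$-d.l., and hence $\nu^\lambda<\mu$ for all $\nu<\mu$. The range of $f$ is unbounded in $\mu$, so $f$ yields a cofinal function from $\lambda$ to $\cf^V(\mu)$. If $\mu$ is singular, this function is in $V$, and so $\cf(\mu)\le\lambda$.

2) Let $\rho=\mu$ if $\mu$ is regular, and $\rho=\mu^+$ otherwise. Apply Fact \ref{fact.tower}. Since $\lambda<\mu\le\rho$, the embedding $j$ fixes every ground model function from $\lambda$ to a cardinal below $\rho$.

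Let $\nu<\mu$. By closure, the functions from $\lambda$ to $\nu$ in the extension are the members of $j(({}^\lambda\nu)^V)$. As $\nu^\lambda<\rho$, this set equals $j``({}^\lambda\nu)^V=({}^\lambda\nu)^V$. So the $(\lambda,\nu)$-d.l.\ holds.

If $\mu$ is regular, it acquires cofinality $\om$, so the $(\lambda,\mu)$-d.l.\ fails. If $\mu$ is singular, then $\mu^\lambda\ge\rho$ by $(*)$. Fix an injective sequence $\vec f=\lgl f_\alpha:\alpha<\rho\rgl$ of functions from $\lambda$ to $\mu$, and let $f=j(\vec f\,)(\rho)$. This is a function from $\lambda$ to $\mu$. If $f\in V$, then $j(f)=f$ is in the range of $j(\vec f\,)$, so $f=f_\alpha$ for some $\alpha<\rho$. Then $j(\vec f\,)(\alpha)=j(\vec f\,)(\rho)$, contradicting injectivity. So $f$ is new.

3) Suppose that $\mu$ is a first failure, and take an extension and $f$ as in 1). Since $\mu>2^\lambda\ge\lambda^+$, the $(\lambda,\lambda^+)$-d.l.\ holds, so $\om_1$ and $\lambda^+$ are preserved. By Fact \ref{fact.dj}, the range of $f$ is covered by some $Y\in V$ of size at most $\lambda$ in the extension. The order type of $Y$ is then less than $\lambda^+$. Hence $f\in V$, a contradiction.
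\end{proof}

With a proper class of Woodin cardinals, then, $(*)$ characterizes the first failures for every regular $\lambda$. This includes the singular cardinals of cofinality $\lambda>\om$ considered in \cite{LM}, and part 3) shows that no construction in ZFC alone can handle them.

\begin{question}
What is the exact consistency strength of having a singular cardinal of cofinality $\lambda>\om$ which is a first failure for $\lambda$?
\end{question}

Two questions remain about the forcing $\bP$ of the earlier sections. The first asks for the part of the classification which Theorems \ref{thm.dichotomy} and \ref{thm.small} leave open. Proposition \ref{prop.large} shows that it is not vacuous.

\begin{question}
Which complete Boolean algebras of density at least $\kappa$, having the $\nu$-c.c.\ for some $\nu<\kappa$, completely embed into $\bB$?
\end{question}

\begin{question}
When $2^\kappa>\kappa^\om$, which cardinals above $\kappa^\om$ does $\bP$ collapse?
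\end{question}

\begin{thebibliography}{99}

\bibitem{BS} B. Balcar and P. Simon, \emph{Disjoint refinement}, Handbook of Boolean Algebras, Vol.~2, North-Holland, 1989.

\bibitem{BV} B. Balcar and P. Vojt\'a\v{s}, \emph{Refining systems on Boolean algebras}, Set Theory and Hierarchy Theory V, Lecture Notes in Math. 619, Springer, 1977.

\bibitem{Bukovsky} L. Bukovsk\'y, \emph{Changing cofinality of $\aleph_2$}, Set Theory and Hierarchy Theory, Lecture Notes in Math. 537, Springer, 1976.

\bibitem{BC} L. Bukovsk\'y and E. Copl\'akov\'a-Hartov\'a, \emph{Minimal collapsing extensions of models of ZFC}, Ann. Pure Appl. Logic \textbf{46} (1990), 265--298.

\bibitem{Cummings} J. Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010.

\bibitem{DHP} N. Dobrinen, D. Hathaway and K. Prikry, \emph{Perfect tree forcings for singular cardinals}, Ann. Pure Appl. Logic \textbf{171} (2020); arXiv:1707.04234.

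\bibitem{DJ} A. Dodd and R. Jensen, \emph{The covering lemma for $K$}, Ann. Math. Logic \textbf{22} (1982), 1--30.

\bibitem{Foreman} M. Foreman, \emph{Games played on Boolean algebras}, J. Symbolic Logic \textbf{48} (1983), 714--723.

\bibitem{GG} M. Gitik and M. Golshani, \emph{Adding minimal fresh subsets to $\aleph_\om$}, arXiv:2611.12039.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{JS} T. Jech and S. Shelah, \emph{On countably closed complete Boolean algebras}, J. Symbolic Logic \textbf{61} (1996), 1380--1386.

\bibitem{KS} M. Kojman and S. Shelah, \emph{Fallen cardinals}, Ann. Pure Appl. Logic \textbf{109} (2001), 117--129.

\bibitem{Larson} P. Larson, \emph{The Stationary Tower: Notes on a Course by W. Hugh Woodin}, University Lecture Series 32, Amer. Math. Soc., 2004.

\bibitem{Levine} M. Levine, \emph{On Namba forcing and minimal collapses}, arXiv:2408.03487.

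\bibitem{LM} M. Levine and H. Mildenberger, \emph{Distributivity and minimality in perfect tree forcings for singular cardinals}, Israel J. Math. (2024); arXiv:2110.03648.

\bibitem{Namba} K. Namba, \emph{Independence proof of $(\om,\om_\alpha)$-distributive law in complete Boolean algebras}, Comment. Math. Univ. St. Pauli \textbf{19} (1971), 1--12.

\bibitem{RS} M. Rubin and S. Shelah, \emph{Combinatorial problems on trees: partitions, $\Delta$-systems and large free subtrees}, Ann. Pure Appl. Logic \textbf{33} (1987), 43--81.

\bibitem{Shelah} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\end{thebibliography}

\end{document}
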